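\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}
\newcommand{\oZ}{\overline Z}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem*{introdeff}{Definition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{propalpha}[thmalpha]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
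\newtheorem{nota}[thm]{Terminology/Notation}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[The bicanonical map and the Albanese image]{The bicanonical map of varieties with non-surjective Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety of general type whose Albanese map is not surjective, for instance one with $\dim X<q(X)$. We prove that the bicanonical map of $X$ can fail to be birational for exactly two reasons: either it fails on the general fibre of the fibration defined by the Ueno quotient of the Albanese image, or $X$ is birational to a product having a theta-divisor as a factor. This removes the hypotheses of primitivity and of maximal Albanese dimension from a theorem of Barja, Lahoz, Naranjo and Pareschi, and proves their conjecture on non-special varieties. We also show that their conjecture on non-primitive varieties is false as stated, in every dimension $\ge3$.
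\end{abstract}

\maketitle

\section{Introduction}

The tricanonical map of a variety of general type and maximal Albanese dimension (\emph{m.A.d.}) is birational, by work of Chen--Hacon \cite{CH} and Jiang--Lahoz--Tirabassi \cite{JLT1}. For the bicanonical map there are two evident obstructions, whatever the Albanese dimension. One is a fibration whose general fibre has non-birational bicanonical map. The other comes from \emph{theta-divisors}, by which we always mean those of indecomposable principally polarized abelian varieties of dimension $\ge 2$: their bicanonical map has degree $2$.

Barja, Lahoz, Naranjo and Pareschi \cite[Thm.~A]{BLNP} considered m.A.d. varieties of general type with $\dim X<q(X)$ which are \emph{primitive}, i.e. such that the loci
$$V^i(\omega_X)=\{\alpha\in{\rm Pic}^0X\mid h^i(\omega_X\otimes\alpha)>0\}$$
are finite for $i>0$. Extending a result of Catanese--Ciliberto--Mendes Lopes on surfaces \cite{CCM}, they proved that among these only theta-divisors have non-birational bicanonical map. For the other m.A.d. varieties of general type with non-birational bicanonical map they made three conjectures. Call $X$ \emph{non-special} if $gv(\omega_X):=\min_{i>0}\{\codim V^i(\omega_X)-i\}$ is positive. The conjectures are:
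\begin{enumerate}
\item[(i)] the primitive ones with $\dim X=q(X)$ have $\chi(\omega_X)=1$;
\item[(ii)] the non-primitive ones are fibred by primitive varieties with non-birational bicanonical map;
\item[(iii)] the non-special ones are birational to the product of a theta-divisor and a non-special variety.
\end{enumerate}
Zhang \cite{Z2} proved (i) when $\Alb X$ is simple. In the direction of (iii), Lahoz \cite{La} proved that the bicanonical map is birational when $gv(\omega_X)\ge2$.

Here we treat all varieties of general type with non-surjective Albanese map, with no assumption on the Albanese dimension, on $\chi(\omega_X)$ or on the loci $V^i(\omega_X)$.

\begin{introdeff}
Let $A$ be the quotient of $\Alb X$ by the identity component of the stabilizer of the Albanese image. The Ueno fibre of $X$ is a connected component of a general non-empty fibre of $X\to A$.
\end{introdeff}

By Ueno's theorem \cite[Thm.~10.9]{Ue} the image of $X$ in $A$ is of general type. It is a point exactly when the Albanese map is surjective. We agree that a point is of general type and has birational bicanonical map.

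\begin{thmalpha}\label{A}
Let $X$ be a smooth complex projective variety of general type whose Albanese map is not surjective, and let $F$ be its Ueno fibre. The following are equivalent:
\begin{enumerate}
\item[(a)] the bicanonical map of $X$ is not birational;
\item[(b)] either the bicanonical map of $F$ is not birational, or $X$ is birational to a product $\Theta\times Y$, where $\Theta$ is a theta-divisor (and $Y$ may be a point).
\end{enumerate}
\end{thmalpha}

In particular the two obstructions above are the only ones.

\begin{coralpha}\label{B}
A variety $X$ of general type with $\dim X<q(X)$ has non-birational bicanonical map if and only if it is birational to a theta-divisor, or has a fibration over a positive-dimensional base whose general fibre has non-birational bicanonical map.
\end{coralpha}

When the Ueno fibre causes no trouble we also get the degree.

\begin{coralpha}\label{C}
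In Theorem \ref{A} assume that $F$ has birational bicanonical map. Then $X$ is birational to $\Theta_1\times\dots\times\Theta_s\times Y$, where $s\ge0$, the $\Theta_i$ are theta-divisors, and $Y$ has birational bicanonical map. The bicanonical map of $X$ has degree $2^s$. This applies to every non-special m.A.d. variety, and conjecture {\rm(iii)} is true.
\end{coralpha}

On the other hand, monodromy can prevent the fibres in Corollary \ref{B} from being primitive.

\begin{propalpha}\label{Dd}
Conjecture {\rm(ii)} is false in every dimension $\ge3$.
\end{propalpha}

Theorem \ref{A} can be applied again to $F$, so it reduces the birationality problem to varieties with surjective Albanese map. We do not solve that case. In particular we prove nothing about (i), and we do not know whether (ii) becomes true if one allows a succession of fibrations.

The proof starts, as in \cite{BLNP}, from the base divisors of a paracanonical system. After the background of \S2, we show in \S3 that in the presence of such divisors the Fourier--Mukai transform is determined by discrete data. This rigidity splits off from the image of $X$ in $A$ an ample divisor with $\chi=1$. In \S4 we relate base divisors to the bicanonical map, and in \S5 we show that the factor is a theta-divisor and lift the splitting to $X$. If the factor were smooth in codimension one, it would be a theta-divisor by \cite{JLT2}. We have no control on its singularities, and use instead the absence of odd bicanonical forms (Lemma \ref{odd}). The Appendix derives from known results the positivity statement needed in arbitrary Albanese dimension.

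Varieties are complex, projective and, except for subvarieties of abelian varieties, smooth. We pass to higher birational models freely, in particular for Stein factorizations. Line bundles are often written additively and pull-backs from abelian varieties are omitted. We write $N\le N'$ if $N'-N$ is effective.

\section{Fourier--Mukai transform and adjoint bundles}

\subsection{Sheaves of canonical type}

\begin{nota}
Let $A$ be an abelian variety, $\hA$ its dual, and $P_t$ the line bundle on $\hA$ corresponding to $t\in A$. A \emph{torsion subvariety} of $\hA$ is a translate of an abelian subvariety (possibly zero) by a torsion point. A coherent sheaf $\F$ on $A$ is \emph{GV} if $\codim V^i(\F)\ge i$ for all $i>0$, and \emph{M-regular} if these inequalities are strict.

For a GV sheaf $\F$ let $R(\F)$ be the Fourier--Mukai transform of its dual, denoted $(-1)^*\widehat{R\Delta\F}$ in \cite[\S2]{BLNP}. It is a sheaf on $\hA$, torsion-free exactly when $\F$ is M-regular. By Mukai's equivalence $R$ is a fully faithful contravariant functor, and
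\begin{equation}\label{FM}
\begin{aligned}
\Tor_i(R(\F),\CC(\alpha))&=H^i(\F\otimes\alpha)^*,\\
\Hom(\F,\CC(t))&=H^0(R(\F)\otimes P_t).
\end{aligned}
\end{equation}
An M-regular sheaf is \emph{continuously globally generated} \cite[Prop.~2.13]{PP}: the map $\bigoplus_{\alpha\in U}H^0(\F\otimes\alpha)\otimes\alpha^{-1}\to\F$ is surjective for every dense open $U\subseteq\hA$.

We say that $\F$ is \emph{of canonical type} if it is a direct summand of $R^ia_*\omega_W$ for some variety $W$ and morphism $a:W\to A$.
\end{nota}

We use Koll\'ar's theorems \cite{Ko1} without further comment. For a surjective morphism $h:W\to Y$ the sheaves $R^ih_*\omega_W$ are torsion-free and $Rh_*\omega_W$ is the sum of their shifts. If $Y$ is smooth and the general fibre is connected of dimension $r$, then $R^rh_*\omega_W=\omega_Y$.

\begin{thm}\label{known}
Let $\F$ be a direct summand of $R^ia_*\omega_W$.
\begin{enumerate}
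\item[(a)] {\rm(\cite{GL,Si,Ha})} $\F$ is GV, and the components of the $V^j(\F)$ are torsion subvarieties.
\item[(b)] {\rm(\cite{CJ,PPS,LPS})} $\F$ is a direct sum of torsion twists of pull-backs of M-regular sheaves from quotients of $A$. Hence $R(\F)/\text{torsion}=R(\F_0)$ for an M-regular summand $\F_0$, and $\F=\F_0$ if $a(W)$ is of general type.
\item[(c)] {\rm(\cite{GL,PS})} The completion of $R(\F)$ at any $\alpha\in\hA$ has a free resolution by matrices of linear forms in exponential coordinates centred at $\alpha$. If $a$ is generically finite and $\F=a_*\omega_W$, it is dual to the complex $H^\bullet(K_W+\alpha)\otimes\widehat\OO_\alpha$ given by cup product with $H^1(\OO_A)$.
\end{enumerate}
\end{thm}

In (c), the theorem of Green--Lazarsfeld provides a linear complex $C$ for the whole of $Ra_*\omega_W$. A summand is given by a chain map which is idempotent up to homotopy. Its constant term $\epsilon$ is an idempotent chain map, and by Nakayama's lemma the summand is quasi-isomorphic to the linear complex $\epsilon C$.

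\subsection{Adjoint bundles}
Suppose that a line bundle $N$ on $X$ is $\QQ$-linearly equivalent to $K_X+H+\Delta'$, where $H$ is a semiample $\QQ$-divisor and $\Delta'$ has simple normal crossings and coefficients in $[0,1)$. By the cyclic covering construction, $N$ is a summand of the direct image of the canonical bundle of a generically finite cover. So for every morphism $a:X\to A$ the sheaf $a_*N$ is of canonical type and is a summand of $Ra_*N$. The same holds for torsion twists of $N$. The theorems of Kawamata--Viehweg and Koll\'ar (see \cite[\S5]{EV}) give:
\begin{enumerate}
\item[(V1)] $H^i(X,N)=0$ for $i>\dim X-\kappa(H)$;
\item[(V2)] $R^if_*N=0$ for $i>0$, if $H$ is big on the general fibre of $f$;
\item[(V3)] $H^i(X,N)\to H^i(X,N+D)$ is injective, if $0\le D\le mH$ for some $m>0$.
\end{enumerate}

Let $f:X\to Z$ be surjective, of relative dimension $r$. Let $T_f\subseteq T_X$ be the kernel of $df$ and put $K_f=-\det T_f$. Then $K_X-f^*K_Z-K_f$ is effective and \emph{vertical}, i.e. it does not dominate $Z$. Every holomorphic $r$-form $\eta$ on $X$ defines a section $\bar\eta$ of $K_f$. The next statement is proved in the Appendix.

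\begin{prop}\label{pos}
Assume that $X$ is of general type, and let $X\to Y\to Z$ be the Stein factorization of $f$. Let $J$ be a divisor with $J-K_f$ effective and vertical. Then $|pJ|\neq\emptyset$ for sufficiently divisible $p$. Let $\nu:X'\to X$ be any log resolution of $|pJ|$, with mobile part $pH$ and fixed part $p\Delta$, and put
$$N(J)=K_{X'}+\nu^*J-\lfloor\Delta\rfloor\sim_\QQ K_{X'}+H+\{\Delta\}.$$
\begin{enumerate}
\item[(a)] On a general fibre $X'_z$ the divisor $H$ is big, and $H^0(X'_z,N(J))=H^0(X'_z,2K_{X'_z})$.
\item[(b)] If the general fibres of $X\to Y$ are not birational to each other, some non-constant function in $\CC(Y)$ is a quotient of two sections of a multiple of $H$.
\end{enumerate}
\end{prop}

\section{Base divisors of paracanonical systems}

\subsection{A rigidity property}

\begin{nota}\label{bc}
Let $a:X\to A$ be a morphism and $N$ a line bundle such that $a_*N$ is of canonical type and $H^0(N+\alpha)\ne0$ for all $\alpha\in\hA$. Write $R(N)=R(a_*N)$. Evaluation at $x\in X$ defines a map $s_x:P_{a(x)}^{-1}\to R(N)$, up to a scalar. By (\ref{FM}) these maps generate $R(N)$ as $x$ runs over any dense open set.

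A \emph{base component} of $N$ is a prime divisor $\D\subset X\times\hA$, dominating both factors, such that $\D_\alpha$ is in the base locus of $|N+\alpha|$ for general $\alpha$. For general $x$, the divisor of zeros of $s_x$ in $R(N)^{**}$ is a combination of the fibres $\D_x$ of the base components, with positive coefficients independent of $x$.

For any divisor $\D$ on $X\times\hA$, the see-saw principle gives line bundles $N_\D$ on $X$ and $L$ on $\hA$, and a morphism $a_\D:X\to A$, such that
$$\D_\alpha\sim N_\D+a_\D^*\alpha,\qquad \D_x\sim L\otimes P_{a_\D(x)}.$$
For a torsion subvariety $S$ let $m_S(\D)$ be the multiplicity along $S$ of $\D_x$, for $x$ general. Put $\I(\D)=\bigcap_S\I_S^{m_S(\D)}$.
\end{nota}

\begin{prop}\label{rigid}
Let $\D$ be an effective divisor on $X\times\hA$, all of whose components dominate $\hA$, with $a_\D=a$. Put $M=N-N_\D$ and $k=h^0(M)$, and assume that $|N+\alpha|=|M|+\D_\alpha$ for general $\alpha$. Then finitely many $S$ suffice to define $\I=\I(\D)$, and
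$$R(N)/\text{torsion}\cong(L\otimes\I)^{\oplus k},\qquad a(X)=\{t\mid H^0(L\otimes\I\otimes P_t)\ne0\}.$$
\end{prop}

\begin{proof}
Multiplication by an equation of $\D$ gives a map $R(N)\to L\otimes H^0(M)^*=L^{\oplus k}$, which is generically an isomorphism. Its image is $R=R(\F_0)$, where $\F_0$ is the M-regular part of $a_*N$. It is generated by the $d_x\otimes v_x$, where $d_x$ is an equation of $\D_x$ and $v_x\in H^0(M)^*$ is evaluation at $x$. Hence $R\subseteq(L\otimes\I)^{\oplus k}$, and $L^{\oplus k}/R$ is supported in codimension $\ge2$.

Let $S$ be an associated subvariety of $L^{\oplus k}/R$, of codimension $e\ge2$. At its generic point $R$ has projective dimension $e-1$, so $S\subseteq V^{e-1}(\F_0)$. By M-regularity $S$ is a component of this locus, hence a torsion subvariety. Let $\I'$ be the intersection of the $\I_S^{m_S(\D)}$ over these finitely many $S$. We show that $R=(L\otimes\I')^{\oplus k}$.

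If not, near a general point $\alpha$ of one such $S$ there is a section $\psi$ of $(L\otimes\I_S^m)^{\oplus k}$, where $m=m_S(\D)$, with $\psi\notin R$ and $\I_S\psi\subseteq R$. Complete at $\alpha$ and choose linear coordinates with $S=\{z_1=\dots=z_e=0\}$. The numbers $\dim\Tor_i(R,\CC(\beta))$ are constant for $\beta\in S$ near $\alpha$, so the matrices of the linear resolution of Theorem \ref{known}(c) vanish on $S$. Thus they involve only $z_1,\dots,z_e$. So $\widehat R$ is extended from a graded module $R_0$ with a linear resolution over $T=\CC[z_1,\dots,z_e]$.

The graded module $R_0^{**}$ is free, because $R^{**}$ is. Let $\ell$ be a coordinate with respect to a homogeneous basis. The ideal $\ell(R_0)$ is generated in a single degree. This degree is $\min_x\ord_\alpha(d_x\,\ell(v_x))=m$, since $\ell(v_x)$ is a unit for general $x$. Therefore $R_0\subseteq T^{\oplus k}$ is generated by vectors of forms of degree $m$. By linearity $\Tor_{e-1}(R_0,\CC)$ lies in degree $m+e-1$, so by the Koszul complex the socle of $T^{\oplus k}/R_0$ lies in degree $m-1$.

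Modulo $\widehat R$ we can thus write $\psi=\sum c_j\psi_j$, where the $c_j$ are power series and the $\psi_j$ are independent vectors of forms of degree $m-1$ representing the socle. As $\psi$ vanishes to order $m$ along $S$, all the $c_j$ vanish on $S$. Then $\psi\in\widehat R$, a contradiction.

The last formula follows from (\ref{FM}), since $\F_0$ is a non-zero torsion-free sheaf on $a(X)$.
\end{proof}

\subsection{Decomposition}

\begin{hyp}\label{hypZ}
$Z$ is a variety whose Albanese map $a:Z\to A$ is birational onto a positive-dimensional subvariety $\oZ$ of general type.
\end{hyp}

Under this hypothesis $a_*\omega_Z$ is M-regular, so Notation \ref{bc} applies to $K_Z$. The first paragraph of the next proof is the argument of \cite[Lemma 5.1]{BLNP} and \cite{La}, applied to a single component.

\begin{prop}\label{split}
Under Hypothesis \ref{hypZ}, let $\D$ be a base component of $K_Z$. Then $A=A_1\times A_2$ and $\oZ=\oZ_1\times\oZ_2$, in such a way that a desingularization $Z_1$ of $\oZ_1$ has the following properties. It satisfies Hypothesis \ref{hypZ}, $\chi(\omega_{Z_1})=1$, and $K_{Z_1}$ has a unique base component $\D_1$. Moreover $\D$ is birationally the pull-back of $\D_1$, the map $a_{\D_1}$ is the Albanese map, and $R(K_{Z_1})=L\otimes\I(\D_1)$.
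\end{prop}

\begin{proof}
Let $u=a_\D^*:\hA\to\hA$. For $\alpha$ general and $\gamma$ near $0$, the inclusion
$$|K_Z+\alpha-\D_\alpha|+\D_{\alpha+\gamma}\subseteq|K_Z+\alpha+u(\gamma)|$$
is an equality for dimension reasons. So $\D_{\alpha+\gamma}$ is part of the fixed divisor of the right-hand side. Near a general $\alpha$ the components of the fixed divisor are distinct and vary continuously. Hence $\D_{\alpha+\gamma}=\D_{\alpha+u(\gamma)}$, and $u^2=u$. Put $\hA_1={\rm Im}\,u$ and $\hA_2=\ker u$, and write $a=(a_1,a_2)$. Then $\D$ is the preimage of a prime divisor of $Z\times\hA_1$, still denoted $\D$, with $a_\D=a_1$.

Fix a general torsion point $\alpha\in\hA_1$. The loci $V^i$ of $a_{2*}(K_Z+\alpha)$ are contained in the slices over $\alpha$ of the $V^i(\omega_Z)$, so this sheaf is M-regular. It is therefore generated by the sections of $K_Z+\alpha+\beta$, with $\beta\in\hA_2$ general, and these vanish on $\D_\alpha$. Moreover it commutes with base change over the open set of $a_2(Z)$ where $a_2(Z)$ and $a_2$ are smooth. Let $\Phi$ be a connected component of a fibre over this open set. Then all sections of $K_\Phi+\alpha$ vanish on $\D_\alpha|_\Phi$, and there are non-zero ones because $K_Z+\alpha$ is effective.

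Thus $\D_\alpha$ contains no such $\Phi$. It follows that $\dim\Phi>0$ and that the components of $\D_\alpha$ dominate $a_2(Z)$. For general $\Phi$, the components of $\D_\Phi=\D|_{\Phi\times\hA_1}$ then dominate $\hA_1$, and
$$|K_\Phi+\alpha|=|K_\Phi-N_\D|+\D_\alpha|_\Phi.$$
By semicontinuity this holds for general $\alpha\in\hA_1$.

Proposition \ref{rigid} now applies, with respect to $a_1$, both to $K_\Phi$ and to $K_Z+\beta$, for a general torsion point $\beta\in\hA_2$. The bundle $L$ is the same in both cases. There are countably many torsion subvarieties, so $\I(\D_\Phi)=\I(\D)$ for very general $\Phi$. Hence $a_1(\Phi)=a_1(Z)$, and $\oZ=a_1(Z)\times a_2(Z)$.

We may take $Z_1=\Phi$. The M-regular sheaf $a_{1*}\omega_\Phi$ has rank one on its support, so it is indecomposable and $k=1$. The remaining assertions follow from the displayed equality and the K\"unneth formula.
\end{proof}

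\subsection{The factor with $\chi=1$}\label{factor}
In this subsection $Z$ is the variety $Z_1$ of Proposition \ref{split}. We drop the index and put $n=\dim Z$, $\I=\I(\D)$, $m_S=m_S(\D)$. By (\ref{FM}) the zero set $V(\I)$ is $\bigcup_{i>0}V^i(\omega_Z)$. It contains $0$.

\begin{lem}\label{surj}
Let $A\to B$ be a quotient. If the general fibre of $Z\to B$ has positive dimension, then $Z\to B$ is surjective.
\end{lem}

\begin{proof}
Otherwise, by Ueno's theorem, we may assume that the image is of general type and of positive dimension. Let $h:Z\to Y$ be the Stein factorization, with general fibre $\Phi$ of dimension $r>0$. Let $U^i\subseteq H^{r,i}(\Phi)$ and $U_i\subseteq H^{0,r-i}(\Phi)$ be the classes restricted from $Z$. Cup product and the equality $R^rh_*\omega_Z=\omega_Y$ give maps
$$\omega_Y\otimes U^i\longrightarrow R^ih_*\omega_Z\longrightarrow\omega_Y\otimes U_i^*.$$
By Deligne's fixed part and semisimplicity theorems \cite{De}, Poincar\'e duality pairs $U^i$ and $U_i$ perfectly. So the composition is an isomorphism, and $R^ih_*\omega_Z=(\omega_Y\otimes U^i)\oplus\mathcal V^i$, compatibly with cup product by $H^1(\OO_Z)$.

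For general $\beta\in\hB$ we have $H^i(K_Z+\beta)=H^0(R^ih_*\omega_Z\otimes\beta)$. Hence the minimal resolution of $\I$ at $\beta$ given by Theorem \ref{known}(c) splits into two summands. The first is non-zero, as $h^0(K_Y+\beta)=\chi(\omega_Y)>0$. An ideal of a domain is indecomposable, so $H^0(\mathcal V^i\otimes\beta)=0$ for all $i$. The direct images of the $\mathcal V^i$ on $B$ are M-regular, so $\mathcal V^i=0$. Therefore $1=\chi(\omega_Z)=\chi(\omega_Y)\chi(\omega_\Phi)$.

Thus $h^0(K_\Phi+\alpha)=1$ for general $\alpha\in\hA$, and $\D_{\alpha+\beta}|_\Phi$ does not depend on $\beta\in\hB$. Since $\D_{\alpha+\beta}$ does, some component of $\D_\alpha$ is vertical for $h$. As $\D$ is prime, all of them are. Then $\hA\to{\rm Pic}^0\Phi$ is constant, which is absurd.
\end{proof}

The fibrations in the next lemma are those studied in \cite{EL,JLT2}.

\begin{lem}\label{comp}
The subvariety $\oZ$ is a divisor of $A$, and $\D_z$ is prime for general $z\in Z$. Moreover, let $S=Q+\hB$ be a component of $V(\I)$, with $Q$ torsion, and let $\widetilde Z\to Z$ be the cyclic \'etale cover defined by $Q$. Then $\widetilde Z\to B$ is surjective, and in its Stein factorization $\widetilde Z\to\widetilde Y\to B$ the variety $\widetilde Y$ is of general type.
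\end{lem}

\begin{proof}
Let $G=\ker(A\to B)$, $e=\dim G\ge2$ and $m=m_S$. Near a general $\alpha\in S$ we have $\I=\I_S^m$, so (\ref{FM}) gives
$$h^0(K_Z+\alpha)=\binom{m+e-1}{e-1},\qquad h^{e-1}(K_Z+\alpha)=\binom{m+e-2}{e-1}.$$
Write $h:\widetilde Z\to\widetilde Y$. For general $\beta\in\hB$ we get
$$0\ne H^{e-1}(K_{\widetilde Z}+\beta)=H^0(R^{e-1}h_*\omega_{\widetilde Z}\otimes\beta).$$
So the fibres of $h$ have dimension $\ge e-1$. As $\oZ$ is of general type, the general fibre maps onto a divisor of general type in a translate of $G$. Hence the last group is $H^0(K_{\widetilde Y}+\beta)$. Thus $\chi(\omega_{\widetilde Y})>0$, and $\widetilde Y$ is of general type \cite{CH}. By Lemma \ref{surj} the map $Z\to B$ is surjective, so $\oZ$ is a divisor.

No non-zero $(e-1)$-form on $G$ vanishes on a divisor with finite stabilizer. So the wedge product
$$H^0(K_{\widetilde Y}+\beta)\otimes H^0(\Omega_G^{e-1})\to H^0(K_{\widetilde Z}+\beta)$$
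is injective. It is equivariant for the covering group, and taking eigenspaces gives $h^0(K_Z+\alpha)\ge e\,h^{e-1}(K_Z+\alpha)$. This reads $m+e-1\ge em$, so $m=1$. The components of $\D_z$ are permuted transitively by monodromy, so they have the same multiplicity along $S$. Hence there is only one.
\end{proof}

\section{Birationality criterion}

In this section $X$ is of general type, $\varphi$ is its bicanonical map, and $f:X\to Z$ is a surjective morphism to a variety satisfying Hypothesis \ref{hypZ}. We write $a$ also for $a\circ f$. Let $N=N(K_X-f^*K_Z)$ as in Proposition \ref{pos}, and replace $X$ by $X'$. Then
\begin{equation}\label{sum}
f^*K_Z+N\le2K_X,
\end{equation}
and $a_*N$ is M-regular by Theorem \ref{known}(b). We first lift sections from fibres, by the method of multiplying twisted sections used in \cite{CH,PP}.

\begin{prop}\label{restr}
For general $z\in Z$ the restriction $H^0(2K_X)\to H^0(2K_{X_z})$ is surjective.
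\end{prop}

\begin{proof}
Let $U\subseteq\hA$ be a dense open set of $\alpha$ such that $z$ is not a base point of $|K_Z-\alpha|$. By continuous global generation and Proposition \ref{pos}(a), the restrictions of the spaces $H^0(N+\alpha)$, $\alpha\in U$, span $H^0(2K_{X_z})$. Multiply them by sections of $K_Z-\alpha$ not vanishing at $z$.
\end{proof}

\begin{cor}\label{gamma}
If the components of $X_z$ have birational bicanonical map, then $(f,\varphi)$ is birational onto its image. If moreover $\varphi$ is not birational, there is an irreducible $\Gamma\subset X\times X$, dominating both factors, such that
\begin{equation}\label{G}
\varphi(x)=\varphi(y)\quad\text{and}\quad f(x)\ne f(y)\quad\text{for general }(x,y)\in\Gamma.
\end{equation}
\end{cor}

\begin{proof}
The first assertion follows from the Proposition. For the second, choose a dense open $X^\circ$ on which $(f,\varphi)$ is injective and $\varphi$ is smooth onto its image. Take the closure of a component of $X^\circ\times_{\varphi(X^\circ)}X^\circ$ other than the diagonal.
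\end{proof}

Assume now that $|2K_X|\neq\emptyset$ and that $\Gamma$ is as in (\ref{G}). Then $a_*N\ne0$, so Notation \ref{bc} applies to $N$. Let $E_x$ and $E'_x$ be the divisors of zeros of the evaluations
$$s_x:P_{a(x)}^{-1}\to R(K_Z)^{**},\qquad s'_x:P_{a(x)}^{-1}\to R(N)^{**}$$
at $f(x)$ and at $x$ respectively. For a divisor $E$ on $\hA$ put $E^-=(-1)^*E$. The following is a variant of \cite[Thm.~4.13]{BLNP} and \cite[Lemma 3.3]{Z1}.

\begin{lem}\label{ident}
For general $(x,y)\in\Gamma$ we have $E_x\ne E_y$ and
$$E_x+(E'_x)^-=E_y+(E'_y)^-.$$
\end{lem}

\begin{proof}
The evaluations of $H^0(2K_X)$ at $x$ and $y$ are proportional. Compose them with the products $H^0(K_Z+\alpha)\otimes H^0(N-\alpha)\to H^0(2K_X)$ given by (\ref{sum}). We get
$$s_x\otimes(-1)^*s'_x=c\cdot s_y\otimes(-1)^*s'_y$$
for a constant $c\ne0$, and the equality of divisors follows. Moreover $s_x$ and $s_y$ have the same saturated image, so $P_{a(x)}^{-1}(E_x)\cong P_{a(y)}^{-1}(E_y)$. Since $a(x)\ne a(y)$, we get $E_x\ne E_y$.
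\end{proof}

\section{Proof of the Theorem}

$(b)\Rightarrow(a)$. Bicanonical forms on $X$ restrict to bicanonical forms on $F$, and on the fibres $\Theta\times\{y\}$. The bicanonical map of $\Theta$ has degree $2$ \cite[\S5]{BLNP}.

$(a)\Rightarrow(b)$. We assume that the bicanonical map of $F$ is birational and that $\varphi$ is not. Let $A$ be as in the definition of the Ueno fibre, and let $Z$ be a desingularization of the image $\oZ$ of $X$. The Albanese image of $Z$ has finite stabilizer, so $\Alb X\to\Alb Z$ factors through $A$. Hence $\Alb Z=A$ and Hypothesis \ref{hypZ} holds.

Corollary \ref{gamma} gives a correspondence $\Gamma$. By Lemma \ref{ident}, $K_Z$ has a base component $\D$ with $\D_{f(x)}\ne\D_{f(y)}$ for general $(x,y)\in\Gamma$. By Proposition \ref{split} we may take $Z=Z_1\times Z_2$ and $f=(f_1,f_2)$, and then $f_1(x)\ne f_1(y)$.

In the next two subsections we apply \S4 to $f_1$ and drop the index. Thus $Z$, $\D$, $\I$ are as in \S\ref{factor}, $\dim A=n+1$, and $E_x=\D_{f(x)}$ is prime.

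\subsection{Descent to $Z$}

\begin{lem}\label{top}
$H^n(X,N)\ne0$.
\end{lem}

\begin{proof}
By Lemma \ref{ident}, $E_x^-$ is a component of $\D'_y$ for some base component $\D'$ of $N$. The pairs formed by a general $y$ and a component of $\D'_y$ make up an irreducible variety, which is dominated by $\Gamma$. Hence for general $y$ all the components of $\D'_y$, say $d$ in number, have the form $\D_z^-$ with $z$ general in $Z$. So $m_S(\D')=d\,m_{-S}$ for all $S$.

Put $a'=a_{\D'}$. Choose a general torsion point $\alpha_0$, and put $N_0=N+a^*\alpha_0-a'^*\alpha_0$. The inclusion
$$|N_0-N_{\D'}|+\D'_\gamma\subseteq|N_0+a'^*\gamma|$$
is an equality for $\gamma=\alpha_0$, hence for general $\gamma$. By Proposition \ref{rigid}, a twist of $\I'=\I(\D')$ is a direct summand of $R(a'_*N_0)$.

Since $H^n(\omega_Z)\ne0$ and $\dim A=n+1$, the sheaf $\OO/\I$ has depth zero at $0$. So there is a germ $\psi\notin\I$ at $0$ which lies in $\I$ away from $0$. It satisfies all the conditions defining $\I$ except the one for $S=\{0\}$, and so $\ord_0\psi<m_{\{0\}}$. Then $(-1)^*\psi^d$ lies in $\I'$ away from $0$, but not at $0$. Thus $\OO/\I'$ has depth zero at $0$, that is, $\Tor_n(\I',\CC(0))\ne0$.

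By (\ref{FM}) we get $H^n(a'_*N_0)\ne0$, hence $H^n(X,N_0)\ne0$. This holds for a dense set of $\alpha_0$, and by semicontinuity for $\alpha_0=0$.
\end{proof}

\begin{lem}\label{invol}
For a suitable origin of $A$, the divisor $\oZ$ is symmetric and $a(y)=-a(x)$ on $\Gamma$. The involution $\sigma=-1$ acts trivially on $H^0(2K_Z)$.
\end{lem}

\begin{proof}
By Lemma \ref{top}, (V2) and Serre duality there is a non-zero map $\lambda:f_*N\to\omega_Z$. Write $f_*N$ as a summand of $w_*\omega_W$, where $w:W\to Z$ has relative dimension $r$, and extend $\lambda$ by zero. The space $\Hom(w_*\omega_W,\omega_Z)=H^n(w_*\omega_W)^*$ is a quotient of $H^n(\omega_W)^*=H^r(\OO_W)$. So $\lambda$ is integration along the fibres against $\bar\xi$, for some holomorphic $r$-form $\xi$ which is non-zero on the general fibre.

The composition of $\wedge\,\xi:\omega_Z\to w_*\omega_W$ with $\lambda$ is multiplication by $\int_{W_z}\xi\wedge\bar\xi\ne0$. Hence $f^*K_Z\le N$, and $2f^*K_Z\le2K_X$ by (\ref{sum}).

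Therefore $|2K_Z|$ does not separate $f(x)$ and $f(y)$. Lemma \ref{ident} for the identity map of $Z$ gives $E_x+E_x^-=E_y+E_y^-$. As $E_x$ and $E_y$ are distinct primes, $E_y=E_x^-$. Since $E_x\sim L\otimes P_{a(x)}$, the sum $a(x)+a(y)$ is constant, and we may assume that it is $0$. Then $\sigma$ acts on $H^0(2K_Z)$ by a scalar. The scalar is $1$, because $\sigma$ fixes the squares of the $n$-forms coming from $A$.
\end{proof}

\subsection{Primitivity of $Z$}
We show that $V(\I)$ is finite. Suppose that it has a component $Q+\hB$ with $b=\dim B>0$. Let $G=\ker(A\to B)$, and let $h:Z\to Y$ be the Stein factorization of the surjection $Z\to B$. We choose models $Z$ and $Y$ on which $\sigma$ is biregular.

\begin{lem}\label{var}
The general fibres of $h$ are not birational to each other.
\end{lem}

\begin{proof}
Suppose that they are. A variety has countably many maps to $G$ up to translation. So the general fibre $Z_y$ maps onto a translate $\overline\Phi+c(y)$ of a fixed divisor $\overline\Phi\subset G$, with finite stabilizer $\Lambda$. Then $z\mapsto a(z)-c(h(z))$ is a rational map $Z\dashrightarrow G/\Lambda$ with image $\overline\Phi/\Lambda$. It factors through a morphism $A=\Alb Z\to G/\Lambda$, which is surjective because $\overline\Phi$ generates $G$. The divisor $\oZ$ is then a component of the preimage of $\overline\Phi/\Lambda$. So its stabilizer has dimension $\ge b>0$, a contradiction.
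\end{proof}

The next lemma contradicts Lemma \ref{invol}.

\begin{lem}\label{odd}
The involution $\sigma$ acts non-trivially on $H^0(2K_Z)$.
\end{lem}

\begin{proof}
Let $\rho\in H^0(K_Y)$ be the pull-back of a volume form of $B$. Choose a tangent vector of $G$ generating a Zariski dense one-parameter subgroup. Contract it with a volume form of $G$, and lift the result to an invariant form $\eta$ on $A$. Then $\eta$ vanishes on no divisor of a translate of $G$. Put $\theta=h^*\rho\wedge\eta\in H^0(K_Z)$.

We consider two $\sigma$-stable subsheaves of $h_*\OO_Z(2K_Z)$:
\begin{itemize}
\item $\mathcal B$, formed by the sections of the form $\mu\theta^2$ with $\mu\in\CC(Y)$;
\item $\mathcal C$, the image of $h_*\OO_Z(K_Z+K_h)$ under the map $K_h\to K_Z$ given by wedge product with $h^*\rho$, which sends $\bar\eta$ to $\theta$.
\end{itemize}
Let $\mathcal A=\mathcal B\cap\mathcal C$. There is an equivariant exact sequence
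$$H^0(\mathcal B+\mathcal C)\to H^1(\mathcal A)\to H^1(\mathcal B)\oplus H^1(\mathcal C),$$
and $H^0(\mathcal B+\mathcal C)\subseteq H^0(2K_Z)$. So it suffices to find a non-zero anti-invariant class in the kernel of the second map.

\smallskip\noindent\emph{Step 1: the map $\mu\rho\mapsto\mu\theta^2$ is an isomorphism $\omega_Y\to\mathcal A$.}
If $\mu\rho$ is holomorphic, so is $\mu\theta\otimes\bar\eta$, and $\mu\theta^2\in\mathcal A$. Conversely, suppose that $\mu\theta\otimes\bar\eta$ is holomorphic over the generic point of a prime divisor $D\subset Y$. The image of $Z$ in $Y\times_BA$ is a hypersurface. So there is a prime divisor $\Sigma\subset Z$ dominating $D$, whose general fibre over $D$ maps onto a divisor in a translate of $G$.

Let $m$ be the multiplicity of $\Sigma$ in $h^*D$. At a general point of $\Sigma$ the map $h$ has the local form $(x_1,\dots,x_n)\mapsto(x_1^m,x_2,\dots,x_b)$. By the choice of $\eta$, its coefficient of $dx_{b+1}\wedge\dots\wedge dx_n$ is a unit. Hence
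$$0\le\ord_\Sigma(\mu\theta\otimes\bar\eta)=m\ord_D(\mu\rho)+m-1,$$
and $\ord_D(\mu\rho)\ge0$.

Since $\sigma^*\rho=(-1)^b\rho$, the anti-invariant part of $H^1(\mathcal A)$ is the $(-1)^{b-1}$-eigenspace of $H^1(\omega_Y)$.

\smallskip\noindent\emph{Step 2: the map $H^1(\mathcal A)\to H^1(\mathcal B)$ is zero.}
Let $\widetilde Z\to\widetilde Y$ be as in Lemma \ref{comp}, and let $\pi:\widetilde Y\to Y$ be the induced map. A local section $\mu\rho^2$ of $\pi_*\OO(2K_{\widetilde Y})$ gives a holomorphic bicanonical form $\mu\theta^2$ on $\widetilde Z$. Its average under the group of the \'etale cover $\widetilde Z\to Z$ is a section of $\mathcal B$. So $\mathcal A\to\mathcal B$ factors as
$$\omega_Y\to\pi_*\OO(K_{\widetilde Y})\xrightarrow{\ \rho\ }\pi_*\OO(2K_{\widetilde Y})\to\mathcal B.$$
On $\widetilde Y$, multiplication by $\rho$ factors through $\OO(2K_{\widetilde Y})\otimes\mathcal J(\|K_{\widetilde Y}\|)$. This sheaf has no $H^1$ by Nadel vanishing \cite[\S11.2]{Laz}, since $\widetilde Y$ is of general type. The assertion follows, as $H^1(Y,\pi_*\OO(2K_{\widetilde Y}))$ injects into $H^1(\widetilde Y,2K_{\widetilde Y})$.

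\smallskip\noindent\emph{Step 3: a non-zero anti-invariant class dies in $H^1(\mathcal C)$.}
Apply Proposition \ref{pos} to $h$ and $J=K_h$, obtaining $N'=N(K_h)$ and $H$ on a model $Z'$. By Lemma \ref{var}, a non-constant function in $\CC(Y)$ is a quotient of sections of a multiple of $H$. We may assume that this function is a morphism $Y'\to\mathbb P^1$ on a model $Y'\to Y$, and that $h$ lifts to $h':Z'\to Y'$. Its general fibre $D$ is smooth, and $h'^*D\le mH$ for some $m$.

Every section of $K_h$ pulls back to one vanishing along $\lfloor\Delta\rfloor$. So $\eta\otimes\bar\eta$ defines a map $h'^*K_{Y'}\to N'$, and $\mathcal A\to\mathcal C$ factors through its direct image on $Y$. It is therefore enough for a class of $H^1(\omega_Y)=H^1(K_{Y'})$ to die in $H^1(Z',N')$.

Choose a $(b-1)$-form $\xi$ on $B$ with $\xi|_D\ne0$. Let $c\in H^1(K_{Y'})$ be the image of $\xi|_D\in H^0(K_D)$ under the coboundary of the residue sequence. It dies in $H^1(K_{Y'}+D)$, hence in $H^1(N'+h'^*D)$, hence in $H^1(N')$ by (V3).

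Up to a non-zero constant, $\int_{Y'}c\wedge\bar\xi$ equals $\int_D\xi\wedge\bar\xi\neq0$. Since $\sigma^*\bar\xi=(-1)^{b-1}\bar\xi$, the component of $c$ in the $(-1)^{b-1}$-eigenspace is non-zero. It too dies in $H^1(\mathcal C)$, because the inclusion $\mathcal A\subseteq\mathcal C$ is equivariant.
\end{proof}

So $Z$ is primitive, with $\chi(\omega_Z)=1$ and $\dim Z<q(Z)$. By \cite[Prop.~3.1]{BLNP}, the Albanese image of such a variety is a theta-divisor $\Theta$.

\subsection{Conclusion of the proof of Theorem \ref{A}}
We restore the indices. We have shown that $\oZ=\Theta\times\oZ_2$, with $\Theta\subset A_1$ symmetric of dimension $n$, and that $a_1(y)=-a_1(x)$ on $\Gamma$. By \cite[Thm.~1]{EL} $\Theta$ has canonical singularities, so $K_{Z_1}\ge\Theta|_{Z_1}$. Put $J=K_X-a_1^*\Theta$. Then $J-K_{f_1}$ is effective and vertical for $f_1$, and
\begin{equation}\label{J}
J\ge K_f+f_2^*K_{Z_2}.
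\end{equation}
Let now $N=N(J)$, on a model $X'$, be given by Proposition \ref{pos} for $f_1$. Then $N+a_1^*\Theta\le2K_{X'}$, and $a_{1*}N$ is non-zero and M-regular.

Let $\Theta_\alpha$ be the divisor in $|\Theta+\alpha|$. Take $(x,y)\in\Gamma$ general, and $\alpha$ general subject to $a_1(y)\in\Theta_\alpha$. Then $\Theta_{-\alpha}=-\Theta_\alpha$ contains $a_1(x)$ but not $a_1(y)$. As $\varphi(x)=\varphi(y)$, every section of $N+\alpha$ vanishes at $y$. Hence, with $M=N-a_1^*\Theta$,
$$|N+\alpha|=|M|+a_1^*\Theta_\alpha\quad\text{for general }\alpha\in\hA_1.$$
This has two consequences.

First, Proposition \ref{rigid} applies, with $\I$ the ideal of the origin of $\hA_1$. So $H^n(X',N)\ne0$, and (V1) gives $\kappa(J)\le\dim X-n$.

Second, by continuous global generation and Proposition \ref{pos}(a), $H^0(M)$ restricts onto the space of bicanonical forms of a general fibre of $f_1$. So does $H^0(X,2J)$, which contains $H^0(M)$.

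Let $g:X\dashrightarrow Y$ be the Iitaka fibration of $J$. The map defined by $|2J|$ factors through $g$. So does $f_2$, by (\ref{J}), since $\kappa(K_f)\ge0$ and $K_{Z_2}$ is big. Thus two points of a suitable dense open set with the same image under $(f_1,g)$ have the same image under $f$ and under $\varphi$. They coincide by Corollary \ref{gamma}.

Therefore $(f_1,g):X\dashrightarrow\Theta\times Y$ is birational onto its image. It is dominant, because $\dim Y\le\dim X-n$. This proves Theorem \ref{A}. \qed

\subsection{The corollaries and the counterexample}
Corollary \ref{B} is immediate. For Corollary \ref{C}, note that $\Theta\times Y$ and $Y$ have the same Ueno fibre, and argue by induction on the dimension. (If $Y$ has surjective Albanese map, it is its own Ueno fibre.) The degree is given by the K\"unneth formula. Finally, a m.A.d. variety is non-special if and only if its Albanese image is of general type \cite[Lemma 1.1]{JLT2}. In that case $F$ is a point, and the factors of $X$ are again non-special.

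\begin{proof}[Proof of Proposition \ref{Dd}]
Let $C$ be a curve of genus $2$, let $T$ be a product of $d-2\ge1$ curves of genus $\ge3$, and let $T'\to T$ be a connected \'etale double cover, with involution $\tau$. Let $X$ be the quotient of $C\times C\times T'$ by the free involution
$$(p,q,t)\mapsto(q,p,\tau t).$$
It has dimension $d$ and is of general type. It is m.A.d., being finite over $C^{(2)}\times T$. The fibres of $X\to T$ are $C\times C$, so the bicanonical map of $X$ is not birational. A variety of dimension $\ge2$ which maps onto a curve of genus $\ge2$ is not primitive. In particular $X$ is not.

Suppose that a model of $X$ has a fibration whose general fibre $\Phi$ is primitive with non-birational bicanonical map. Then $\Phi$ has dimension $\ge2$ or is a curve of genus $2$. In both cases it maps to a point of $T$. As $C\times C$ is not primitive, $\Phi$ is a curve of genus $2$ through a general point of $C\times C$. Apart from the finitely many graphs of automorphisms, such curves are fibres of a projection.

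So the fibration singles out one of the two projections on the general fibre of $C\times C\times T'\to T'$. Since $T'$ is connected, it is always the same one. This is impossible, because the involution exchanges them.
\end{proof}

\section{Appendix: sections of the relative canonical bundle}

Proposition \ref{pos} is a form of Koll\'ar's positivity theorem for families of varieties of general type \cite{Ko2}. We deduce it from the following facts on stable families, which rest on the existence of canonical models \cite{BCHM}.

There are a generically finite $Y'\to Y$, a surjection $Y'\to Y''$ with $\dim Y''=\Var(X/Y)$, and a stable family $f'':X''\to Y''$ of maximal variation whose general fibre has canonical singularities, such that $X^\sharp=X''\times_{Y''}Y'$ is birational over $Y'$ to the main component of $X\times_YY'$. Here $Y'$ and $Y''$ are smooth, and $Y'$ may be replaced by any smooth generically finite cover. The variety $X^\sharp$ has canonical singularities \cite{Ka}. For $m$ sufficiently divisible the sheaf $\mathcal E=f''_*\OO(mK_{X''/Y''})$ is big \cite{KP}. That is, if $\OO(1)$ is very ample on $Y''$, the sheaf $({\rm Sym}^l\mathcal E)^{**}\otimes\OO(-1)$ is generically generated by global sections for some $l$.

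\begin{proof}[Proof of Proposition \ref{pos}]
The valuation of a vertical prime divisor $\Sigma\subset X$ restricts on $\CC(Y)$ to $m_\Sigma\ord_D$, for a prime divisor $D$ over $Y$. With finitely many exceptions $m_\Sigma=1$ and $D$ lies on $Y$. Blowing up $Y$ but not $X$, we may assume that $D$ always lies on $Y$. Enlarging $Y'$, we may assume that its ramification indices over $D$ are divisible by $m_\Sigma$. By Abhyankar's lemma, every extension $\Sigma'$ of $\Sigma$ to $\CC(X^\sharp)$ then has multiplicity one over a divisor of $Y'$.

At the generic point of $\Sigma$ the bundle $K_f$ is generated by $dx=dx_1\wedge\dots\wedge dx_r$, where the $x_i$ restrict to a transcendence basis of $\CC(\Sigma)$ over $\CC(D)$. By the multiplicity one condition, the wedge of $dx$ with a local generator of $K_{Y'}$ generates the canonical sheaf at $\Sigma'$. Since $X^\sharp$ has canonical singularities, a section $s$ of $jK_{X^\sharp/Y'}$ equals $(dx)^j$ times a function regular at every $\Sigma'$. Hence its norm from $\CC(X^\sharp)$ to $\CC(X)$ is regular at $\Sigma$. It is clearly regular at horizontal divisors too. So
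$${\rm Nm}(s)\in H^0(X,j\delta K_f)\subseteq H^0(X,j\delta J),\qquad\delta=\deg(Y'/Y).$$

Take $m$ even and such that the $m$-canonical map of a general fibre $\Phi$ of $X\to Y$ is birational. Take $j=lm$, and let $p$ be a multiple of $j\delta$.

(a) The restriction of ${\rm Nm}(s)$ to $\Phi$ is the product of the restrictions of $s$ to the $\delta$ fibres lying over $\Phi$. On each of them the sections $s$ span at least the image of ${\rm Sym}^lH^0(mK_\Phi)$. So, for a given divisorial valuation $v$ of $\Phi$ and a general $s$,
$$\frac{v({\rm Nm}(s)|_\Phi)}{j\delta}\le\frac{v(|mK_\Phi|)}m\le\frac{v(|2K_\Phi|)}2.$$
The left-hand side bounds the coefficient of $\Delta$ along $v$ on the fibre. The first inequality shows that the pull-backs of all sections of $mK_\Phi$ vanish along $m\Delta$, so $H$ is big on the fibre. The second shows that those of $2K_\Phi$ vanish along $2\Delta\ge\lfloor\Delta\rfloor$, so they are sections of $N(J)$.

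(b) Here $\dim Y''>0$. Let $s_0$ be a non-zero section of $jK_{X''/Y''}-f''^*\OO(1)$, and let $w_1,w_2$ be independent sections of $\OO(1)$. For $c\in\CC$, the quotient of ${\rm Nm}((w_1-cw_2)s_0)$ by ${\rm Nm}(w_2s_0)$ is
$${\rm Nm}_{Y'/Y}(w_1/w_2-c)\in\CC(Y).$$
It is non-constant for general $c$, since otherwise $w_1/w_2$ would be algebraic over $\CC$.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[BLNP]{BLNP} M.A. Barja, M. Lahoz, J.C. Naranjo and G. Pareschi, \emph{On the bicanonical map of irregular varieties}, J. Algebraic Geom. 21 (2012); arXiv:0907.4363.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[CCM]{CCM} F. Catanese, C. Ciliberto and M. Mendes Lopes, \emph{On the classification of irregular surfaces of general type with nonbirational bicanonical map}, Trans. Amer. Math. Soc. 350 (1998).

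\bibitem[CH]{CH} J.A. Chen and C. Hacon, \emph{Linear series of irregular varieties}, in Algebraic geometry in East Asia (Kyoto, 2001), World Scientific, 2002.

\bibitem[CJ]{CJ} J.A. Chen and Z. Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. 736 (2018).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. 10 (1997).

\bibitem[EV]{EV} H. Esnault and E. Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991).

\bibitem[Ha]{Ha} C. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004).

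\bibitem[JLT1]{JLT1} Z. Jiang, M. Lahoz and S. Tirabassi, \emph{On the Iitaka fibration of varieties of maximal Albanese dimension}, Int. Math. Res. Not. (2013); arXiv:1111.6279.

\bibitem[JLT2]{JLT2} Z. Jiang, M. Lahoz and S. Tirabassi, \emph{Characterization of products of theta divisors}, Compos. Math. 150 (2014); arXiv:1303.6554.

\bibitem[Ka]{Ka} K. Karu, \emph{Minimal models and boundedness of stable varieties}, J. Algebraic Geom. 9 (2000).

\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 and 124 (1986).

\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, in Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. 10, 1987.

\bibitem[KP]{KP} S. Kov\'acs and Zs. Patakfalvi, \emph{Projectivity of the moduli space of stable log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. 30 (2017); the bigness statement is Theorem 7.1 of arXiv:1503.02952.

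\bibitem[La]{La} M. Lahoz, \emph{Generic vanishing index and the birationality of the bicanonical map of irregular varieties}, Math. Z. 272 (2012); arXiv:1007.3026.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LPS]{LPS} L. Lombardi, M. Popa and C. Schnell, \emph{Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. 22 (2020).

\bibitem[PP]{PP} G. Pareschi and M. Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003).

\bibitem[PPS]{PPS} G. Pareschi, M. Popa and C. Schnell, \emph{Hodge modules on complex tori and generic vanishing for compact K\"ahler manifolds}, Geom. Topol. 21 (2017).

\bibitem[PS]{PS} M. Popa and C. Schnell, \emph{Generic vanishing theory via mixed Hodge modules}, Forum Math. Sigma 1 (2013).

\bibitem[Si]{Si} C. Simpson, \emph{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).

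\bibitem[Ue]{Ue} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Z1]{Z1} L. Zhang, \emph{The map defined by a non-very ample line bundle on an irregular variety}, arXiv:1111.4798.

\bibitem[Z2]{Z2} L. Zhang, \emph{On the bicanonical map of primitive varieties with $q(X)=\dim X$: the degree and the Euler number}, arXiv:1210.2060.

\end{thebibliography}

\end{document}
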